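\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A c.e.~closed set with no computably compact copy]{A short construction of a c.e.~closed subset of $[0,1]$ with no computably compact copy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that some c.e.~closed subset of $[0,1]$ has no computably compact homeomorphic copy. The theorem is due to Badaev, Bazhenov, Goncharov, Kalmurzayev and Melnikov, and independently to Bosserhoff. Our proof uses a Cantor--Bendixson rank that counts only the interval components of a set. The same construction reduces true arithmetic to the index set of spaces that have a computably compact copy.
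\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note compares two ways of describing a compact space to an algorithm:
\begin{enumerate}
\item as a c.e.~closed set, by listing a dense sequence of its points in an ambient space such as $[0,1]$;
\item as a computably compact space, by computing the distances on a dense sequence and also, for each $s$, a finite cover by balls of radius $2^{-s}$.
\end{enumerate}
The definitions are recalled in Section~\ref{sec:prelim}. A description of the first kind need not yield one of the second kind. It is harder to find a set for which this remains so in every homeomorphic copy.

\subsection{Computably compact copies}
Compact computable Polish spaces with no computably compact copy were constructed in \cite{HKS,LMN,DM} by means of algebraic topology and topological groups. No Stone space is an example \cite{HMN,DM}. Bosserhoff and Hertling \cite{BH} had earlier treated subsets of $\mathbb{R}^n$, but only up to homeomorphisms of the whole of $\mathbb{R}^n$. Koh, Melnikov and Ng \cite{KMN} found a c.e.~closed example in the unit square, and asked:

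\begin{center}
\emph{Does the unit interval already contain a c.e.~closed example?}
\end{center}

We know of two proofs that it does. Badaev, Bazhenov, Goncharov, Kalmurzayev and Melnikov \cite{BBGKM} turn Feiner's Boolean algebra \cite{Fei} into a closed set. They use details of Feiner's construction, as well as Thurber's theorem on $\mathrm{low}_2$ Boolean algebras. Bosserhoff \cite{Bos} gives a more elementary proof, in which a set from Feiner's hierarchy is coded into the ranks of the components with non-empty interior. His rank measures the accumulation of disjoint clopen sets.

\subsection{Results}
We give a simpler proof of their theorem.

\begin{theorem}[\cite{BBGKM,Bos}]\label{thm:1}
Some c.e.~closed set $C\subseteq[0,1]$ is homeomorphic to no computably compact space.
\end{theorem}

The construction also gives the second theorem of \cite{BBGKM}. Let $(M_i)_{i\in\omega}$ be the standard effective list of (partial) computable Polish spaces.

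\begin{theorem}[\cite{BBGKM}]\label{thm:2}
The set of all $i$ such that $M_i$ has a computably compact homeomorphic copy is not arithmetical.
\end{theorem}

The closest earlier argument is Bosserhoff's, and we keep its plan: mark some intervals, store information in their ranks, and use computable compactness to read the information with one quantifier fewer. Defeating the $e$th presentation at an arithmetical level that grows with $e$ is Feiner's idea \cite{Fei}. Filling an interval exactly when a $\Pi^0_2$ condition holds is a device used in \cite{BBGKM}. Derivatives of the family of interval components, and the sorting of these components by their boundary points, appear in a non-effective setting in \cite{KP}.

The simplification comes from using a rank that \emph{ignores one-point components}. This shortens both halves of the argument.

First, every object that has a rank contains special points, in every presentation. So the definition of the rank can be copied directly into an arithmetical formula, and we need only know that lying in the same component is a $\Pi^0_1$ relation. In \cite{Bos} the points of positive rank need not be special. Their ranks are therefore estimated through clopen decompositions and nested open and closed balls, and then transferred from balls to components. These steps disappear.

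Second, compactifying a disjoint union by one point changes no ranks. So an existential quantifier is coded by a plain union, however many witnesses it has, and the normal form with iterated quantifiers $\exists^\infty$ used in \cite{Bos} is not needed.

We use no results about Boolean algebras. The only facts we quote are the rules for prenex forms and the equality of components and quasi-components in compact spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces and closed sets}
A \emph{computable Polish space} is a complete metric space $(X,d)$ with a dense sequence of \emph{special points} whose pairwise distances are uniformly computable reals. We refer to special points by their indices. The space is \emph{computably compact} if from $s$ one can compute a finite set $N_s$ of special points whose open $2^{-s}$-balls cover $X$.

A non-empty closed subset of $\mathbb{R}$ is \emph{c.e.~closed} if it has a dense sequence of uniformly computable points. Each set that we build will be the closure of a c.e.~set of rationals, and its \emph{index} is an index of that c.e.~set.

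Write $u\sim v$ if $u$ and $v$ lie in the same connected component of $X$. The next lemma is a form of the standard fact that the clopen splittings of a computably compact space can be enumerated \cite{DM,HKS}.

\begin{lemma}\label{lem:sim}
In a computably compact space, the relation $\sim$ on special points is $\Pi^0_1$.
\end{lemma}

\begin{proof}
We claim that $u\not\sim v$ is equivalent to the following c.e.~condition: for some $s$ we can write $N_s\cup\{u,v\}=A\cup B$, where $u\in A$, $v\in B$, and $d(a,b)>2^{1-s}$ for all $a\in A$ and $b\in B$.

Given such $A$ and $B$, their open $2^{-s}$-neighbourhoods partition $X$, so $u\not\sim v$. Conversely, in a compact Hausdorff space, points in different components are separated by a clopen set \cite[Theorem~6.1.23]{Eng}. This set has positive distance from its complement, so it splits $N_s\cup\{u,v\}$ as required once $s$ is large.
\end{proof}

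\subsection{Arithmetical formulas}
Formulas and sentences are those of first-order arithmetic, interpreted in $\omega$. We use the usual prenex rules \cite[Chapter~14]{Rog}: adjacent like quantifiers can be merged, dummy quantifiers can be added, and each of the classes $\Sigma^0_k$, $\Pi^0_k$ is closed under finite conjunctions and disjunctions. These are computable operations on formulas, uniformly in $k$.

\section{Proofs}

We shall code any $\Pi^0_{2n}$ sentence by an interval whose rank is $n$ if the sentence is true and $n-1$ if it is false. We then apply this to the sentence ``the $e$th space has a marked interval of rank $n-1$''.

\subsection{Arcs and their ranks}
Let $X$ be homeomorphic to a compact subset of $\mathbb{R}$.

\begin{definition}\label{def:rank}
An \emph{arc} of $X$ is a component with more than one point. An arc is \emph{marked} if its boundary in $X$ has two points. Let $\mathcal{A}_1$ be the set of all arcs, and let
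\[
\mathcal{A}_{n+1}=\Big\{I\in\mathcal{A}_1 : I \text{ meets the closure of } \bigcup\big(\mathcal{A}_n\setminus\{I\}\big)\Big\}.
\]
By induction, $\mathcal{A}_1\supseteq\mathcal{A}_2\supseteq\cdots$. The \emph{rank} of an arc $I$ is $\sup\{n: I\in\mathcal{A}_n\}$. We write $r(X)$ for the supremum of the ranks of the arcs of $X$, with $r(X)=0$ if there are none.
\end{definition}

Ranks and marks are preserved by homeomorphisms. They can be evaluated in any clopen subset of $X$ that contains the arc.

Put $J=[-\frac12,0]$. For non-empty compact sets $A_0,A_1,\ldots\subseteq[-1,1]$, define
\[
\bigoplus_i A_i=\{0\}\cup\bigcup_{i\in\omega}4^{-i-1}(3+A_i)\ \subseteq\ [0,1].
\]
The copy of $A_i$ lies in $[\frac12 4^{-i},4^{-i}]$. Thus the sum is compact, and its summands are disjoint clopen subsets that converge to $0$. The arcs of the sum are just those of the summands, with the same ranks and marks. In particular,
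\begin{equation}\label{eq:sup}
r\Big(\bigoplus_i A_i\Big)=\sup_i r(A_i).
\end{equation}
The set $J\cup\bigoplus_i A_i$ has one further arc, namely $J$, whose only boundary point is $0$. This arc is in $\mathcal{A}_{n+1}$ exactly when infinitely many $A_i$ have an arc of rank at least $n$. Hence
\begin{equation}\label{eq:limsup}
\text{the rank of $J$ in } J\cup\bigoplus_i A_i \text{ is } 1+\limsup_i r(A_i).
\end{equation}

\subsection{Turning a sentence into a closed set}
We use (\ref{eq:sup}) for existential quantifiers and (\ref{eq:limsup}) for universal ones.

\begin{lemma}\label{lem:code}
From $n\geq1$ and a $\Pi^0_{2n}$ sentence $\varphi$ one can compute an index of a non-empty c.e.~closed set $G_n(\varphi)\subseteq[-1,1]$ with no marked arcs such that
\[
r(G_n(\varphi))=\begin{cases} n & \text{if $\varphi$ is true,}\\ n-1 & \text{if $\varphi$ is false.}\end{cases}
\]
For $n\geq2$, the set has the form $J\cup\bigoplus_i A_i$, and the rank of $J$ is $r(G_n(\varphi))$.
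\end{lemma}

\begin{proof}
We use recursion on $n$. Write $\varphi$ as $\forall k\,\exists l\,\psi(k,l)$, and call $i\in\omega$ \emph{good} if $(\forall k<i)\,\exists l\,\psi(k,l)$. If $\varphi$ is true, every $i$ is good. Otherwise the good numbers form a finite non-empty initial segment of $\omega$.

If $\varphi$ is $\Pi^0_2$, the set of good numbers is c.e. Fix a computable list $(q_i)$ of $\mathbb{Q}\cap[-1,1]$, and let $G_1(\varphi)$ be the closure of $\{q_i: i \text{ is good}\}$. This is $[-1,1]$ if $\varphi$ is true, and a finite non-empty set otherwise.

If $\varphi$ is $\Pi^0_{2n+2}$, let $\psi_{ij}$ be the $\Pi^0_{2n}$ sentence $\bigwedge_{k<i}\bigvee_{l<j}\psi(k,l)$. Then $i$ is good if and only if $\psi_{ij}$ is true for some $j$. Put
\[
A_i=\bigoplus_j G_n(\psi_{ij}),\qquad G_{n+1}(\varphi)=J\cup\bigoplus_i A_i.
\]
These operations are effective on indices and create no marked arcs. By (\ref{eq:sup}), $r(A_i)$ is $n$ if $i$ is good and $n-1$ if not. So by (\ref{eq:limsup}), the rank of $J$ is $n+1$ if $\varphi$ is true and $n$ if it is false. All other arcs have rank at most $n$.
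\end{proof}

\subsection{Counting quantifiers}

\begin{lemma}\label{lem:read}
From $e\in\omega$ and $n\geq3$ one can compute a $\Pi^0_{2n}$ sentence $\varphi_{e,n}$ so that the following holds. For every computably compact $X$ homeomorphic to a subset of $\mathbb{R}$, there is an $e$ such that, for all $n\geq3$,
\[
\varphi_{e,n}\text{ is true}\iff X\text{ has a marked arc of rank } n-1.
\]
\end{lemma}

\begin{proof}
Let $X$ be such a space. In the formulas below, $x,u,v,u',v'$ range over special points, and $\delta,\varepsilon$ over positive rationals:
\begin{align*}
R_1(x)&:\quad \exists u\,\big(u\sim x\ \wedge\ d(u,x)>0\big),\\
R_{n+1}(x)&:\quad R_1(x)\ \wedge\ \forall\varepsilon\,\exists u,v\,\big(u\sim x\ \wedge\ v\not\sim x\ \wedge\ d(u,v)<\varepsilon\ \wedge\ R_n(v)\big),\\
S(x)&:\quad \exists\delta\,\forall\varepsilon\,\exists u,v,u',v'\,\big(u,u'\sim x\ \wedge\ v,v'\not\sim x\ \wedge\ d(u,u')>\delta\\
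&\hspace{12em}\wedge\ d(u,v)<\varepsilon\ \wedge\ d(u',v')<\varepsilon\big).
\end{align*}
An arc without its endpoints is open in $X$, and so is the complement of an arc. Hence the special points are dense in every arc and in its complement. Since arcs are compact, it follows by induction that $R_n(x)$ holds exactly when the component of $x$ is in $\mathcal{A}_n$. For the same reasons, $S(x)$ holds exactly when this component is a marked arc. So $X$ has a marked arc of rank $n-1$ if and only if
\begin{equation}\label{eq:sentence}
\exists x\,\big(S(x)\wedge R_{n-1}(x)\wedge\neg R_n(x)\big).
\end{equation}

By Lemma~\ref{lem:sim}, the four relations $u\sim v$, $u\not\sim v$, $d(u,v)<q$ and $d(u,v)>q$ (for $q\in\mathbb{Q}$) all have $\Sigma^0_2$ definitions. Effectively list all quadruples of $\Sigma^0_2$ formulas in these variables, and let $\varphi_{e,n}$ be (\ref{eq:sentence}) with the $e$th quadruple substituted for the four relations. Some $e$ is then correct for $X$.

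For every $e$, whether or not it describes a space, $R_1$ becomes a $\Sigma^0_2$ formula, $S$ becomes $\Sigma^0_4$, and $R_2$ becomes $\Pi^0_3$. Each further step adds the two quantifiers $\forall\exists$, so $R_n$ is $\Pi^0_{2n-1}$ for $n\geq2$. Thus, for $n\geq3$, the sentence $\varphi_{e,n}$ is $\Sigma^0_{2n-1}$, and in particular $\Pi^0_{2n}$.
\end{proof}

\subsection{The diagonal step: Proof of Theorem~\ref{thm:1}}\label{sec:diag}
Let $P=\{-\frac12-2^{-k}:k\geq1\}$. Adding these isolated points to a set $G_n(\varphi)$ with $n\geq2$ changes neither its arcs nor their ranks. It gives $J$ the second boundary point $-\frac12$, so that $J$ becomes the only marked arc. Put $n_e=2e+3$ and
\[
C=\bigoplus_e\big(P\cup G_{n_e}(\varphi_{e,n_e})\big).
\]
This is a c.e.~closed subset of $[0,1]$, with exactly one marked arc in each summand. By Lemma~\ref{lem:code}, the $e$th marked arc has rank $n_e$ if $\varphi_{e,n_e}$ is true, and rank $n_e-1$ otherwise. The pairs $\{n_e-1,n_e\}$ are disjoint. Hence, for every $e$,
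\[
C\text{ has a marked arc of rank } n_e-1\iff\varphi_{e,n_e}\text{ is false}.
\]
If $C$ were homeomorphic to a computably compact space, Lemma~\ref{lem:read} would give an $e$ for which the left side holds if and only if $\varphi_{e,n_e}$ is true. This contradiction proves Theorem~\ref{thm:1}. \qed

\begin{remark}
The example in \cite{Bos} is perfect, and ours can be made so. In the definition of $G_1$, replace the points $q_i$ by uniformly computable Cantor sets $K_i$ with $q_i\in K_i\subseteq[-1,1]$. Replace $P$ by the middle-third Cantor set on $[-1,-\frac12]$. A finite union of Cantor sets has no arcs, so the proof is unchanged.
\end{remark}

\begin{remark}
Lemma~\ref{lem:read} needs only $\Sigma^0_2$ definitions of the four relations. These exist whenever $X$ is computably compact relative to a low oracle. So $C$ has no such copy either.
\end{remark}

\subsection{The index set: Proof of Theorem~\ref{thm:2}}
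We need to know the homeomorphism type of $G_n(\varphi)$ when $\varphi$ is true. For this purpose, add the conjunct ``$j$ is even'' to each sentence $\psi_{ij}$ in the proof of Lemma~\ref{lem:code}. That proof is unaffected. Now, for each $i$, infinitely many $\psi_{ij}$ are false; infinitely many are true if $i$ is good, and none is true otherwise.

Define $T_1=[-1,1]$, $F_1=\{0\}$, and
\begin{align*}
U_n&=\bigoplus(T_n,F_n,T_n,F_n,\ldots), & T_{n+1}&=J\cup\bigoplus(U_n,U_n,U_n,\ldots),\\
V_n&=\bigoplus(F_n,F_n,F_n,F_n,\ldots), & F_{n+1}&=J\cup\bigoplus(U_n,V_n,V_n,\ldots).
\end{align*}
Also put $U_0=\{0\}$.

\begin{lemma}\label{lem:type}
If $\varphi$ is true, then $G_n(\varphi)$ is homeomorphic to $T_n$, by a map that fixes $J$ pointwise. If $\varphi$ is false, then $G_n(\varphi)$ is homeomorphic to the disjoint union of $F_n$ and finitely many (possibly zero) copies of $U_{n-1}$.
\end{lemma}

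\begin{proof}
The case $n=1$ is clear. Assume the lemma for $n$, and consider $G_{n+1}(\varphi)=J\cup\bigoplus_i A_i$. The set $F_n$ has a clopen subset homeomorphic to $U_{n-1}$. So the disjoint union of $\omega$ copies of $F_n$ keeps its homeomorphism type when countably many copies of $U_{n-1}$ are added to it. Now $A_i$ is the one-point compactification of the disjoint union of the sets $G_n(\psi_{ij})$, $j\in\omega$. Therefore $A_i\cong U_n$ if $i$ is good, and $A_i\cong V_n$ otherwise.

Since the summands converge to $0$, these homeomorphisms and the identity on $J$ combine into a homeomorphism. If $\varphi$ is true, its image is $T_{n+1}$. Otherwise the image is $J\cup\bigoplus(U_n,\ldots,U_n,V_n,V_n,\ldots)$, with $k\geq1$ copies of $U_n$. Splitting off $k-1$ of them leaves a copy of $F_{n+1}$.
\end{proof}

Given a sentence $\theta$, compute $m\geq3$ such that $\theta$ can be written in $\Pi^0_{2m}$ form. This time put $n_e=2e+m$, and let
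\[
C_\theta=\bigoplus_e\big(P\cup G_{n_e}(\theta\vee\varphi_{e,n_e})\big)\subseteq[0,1].
\]
An index of $C_\theta$ as a computable Polish space can be computed from $\theta$.

If $\theta$ is false, the argument of Section~\ref{sec:diag} shows that $C_\theta$ has no computably compact copy. If $\theta$ is true, Lemma~\ref{lem:type} gives $C_\theta\cong\bigoplus_e(P\cup T_{n_e})$, and the latter set is computably compact. Indeed, we can compute finite $2^{-s}$-nets of rational points in $[-1,1]$, $\{0\}$, $J$ and $P\cup J$. This property passes uniformly to finite unions. It also passes uniformly to sums $\bigoplus_i$, because all summands with $i>s$ lie within $2^{-s}$ of $0$.

Thus $\theta$ is true if and only if $C_\theta$ has a computably compact copy. Every arithmetical set is therefore many-one reducible to the index set in Theorem~\ref{thm:2}, so this index set is not arithmetical. \qed

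\end{document}
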